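# Polynomial-time compression of a connected lattice gas at fixed bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a cluster of $n$ particles on the triangular lattice that evolves under conservative Metropolis dynamics with bias $\lambda$ per bond, and is constrained to stay connected and free of holes. With nearest-neighbour jumps this is the *compression chain* of Cannon, Daymude, Randall and Richa. They showed that for large $\lambda$ the equilibrium perimeter is $O(\sqrt n)$, and conjectured that reaching such a perimeter takes between order $n^3$ and order $n^4$ steps.

We prove that, when jumps of length up to three are allowed, the cluster compresses in polynomial time from every initial shape, for every sufficiently large fixed $\lambda$. We also prove the conjectured lower bound $n^3$ for every jump range. For nearest-neighbour jumps the polynomial upper bound remains open, and our proof reduces it to a statement about moving a single particle.

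The proof combines *transport*, which carries a particle through an arbitrarily tight maze at bounded cost, with *sweeps*, which shorten the boundary without erasing its thermal fluctuations.

## 1 Model and results

Section 1.1 recalls the compression problem and Section 1.2 defines the dynamics. Section 1.3 states our two theorems and their scope. Section 1.4 describes how the proofs are organised.

### 1.1 Background

The compression problem for programmable matter asks a connected system of anonymous particles to gather, by local moves, into a shape of small perimeter. Cannon, Daymude, Randall and Richa [2] proposed a memoryless solution: a Metropolis dynamics that rewards bonds and forbids changes of topology. Physically, this is Kawasaki dynamics for a single droplet, close to models of islands that relax by diffusion along their border [6].

It was shown in [2] that for $\lambda>2+\sqrt2$ the equilibrium perimeter is within a constant factor of the minimum. The bounds $n^3$ and $n^4$ on the time to compress were conjectured from simulations [2, Section 3.7]. To our knowledge no nontrivial time bound has been proved for this chain (see also [3]). Polynomial bounds are known when the particles have internal states and assemble around a distinguished seed [10].

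In [2, 3] the difficulty is compared with that of the Ising model with plus boundary conditions. For that model a quasi-polynomial mixing time was proved in [9], and a polynomial one recently in [5]. Those results concern a monotone, non-conservative dynamics. Our dynamics is *conservative* and *not monotone*, and two obstacles have to be overcome:

1. The initial cluster may be a tightly wound maze, in which almost no particle can move and the places where perimeter can be saved are buried under many layers.
2. At fixed $\lambda$ the boundary has entropy proportional to its length. A path of low energy is therefore not enough, since flattening a long piece of boundary meets an entropic barrier.

### 1.2 Compression dynamics

**• Clusters.** Consider the triangular lattice with unit spacing and graph distance $d$. A *cluster* is a finite set $\xi$ of at least two sites such that $\xi$ and its complement are both connected. Sites in $\xi$ are *black* and all others are *white*. Let $e(\xi)$ be the number of bonds inside $\xi$, and let $p(\xi)=3|\xi|-3-e(\xi)$ be its perimeter. Let $\Omega_n$ be the set of clusters of $n$ sites, up to translation. The minimal perimeter in $\Omega_n$ satisfies $\sqrt n\le p_{\min}\le4\sqrt n$ [2, Section 2.3].

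**• Moves and equilibrium.** A site is *simple* if its six neighbours, in cyclic order, form one non-empty black arc and one non-empty white arc. Flipping the colour of a simple site turns a cluster into a cluster.

Moving a particle of $\sigma\in\Omega_n$ from $x$ to a white site $y$ is *allowed* if $x$ and $y$ are both simple in $\sigma\setminus\{x\}$, or both simple in $\sigma\cup\{y\}$. For non-adjacent sites this just says that both are simple in $\sigma$.

Fix a range $r\ge1$ and a bias $\lambda\ge1$. In one step, the chain $(X_t)_{t\ge 0}$ picks a uniform particle $x$ and a uniform site $y$ with $1\le d(x,y)\le r$. If the move is allowed and would produce $\sigma'$, it is accepted with probability $\min\{1,\lambda^{e(\sigma')-e(\sigma)}\}$. The chain is reversible with respect to
$$\pi(\sigma)\propto\lambda^{e(\sigma)},$$
which does not depend on $r$. For $r=1$ it is the chain of [2] on hole-free configurations.

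### 1.3 Main results

**(I)** The first theorem says that no initial shape traps the dynamics.

**Theorem 1.1 [Polynomial compression].** *There are constants $\alpha$ and $\lambda_0$ with the following property. For all $r\ge3$ and $\lambda\ge\lambda_0$ there is a $\kappa$ such that, for all large $n$, all $\sigma\in\Omega_n$ and all $t\ge n^\kappa$,*
$$P_\sigma\big(p(X_t)>\alpha\,p_{\min}\big)\le e^{-\sqrt n}.$$

**(II)** The second theorem is the lower half of the conjecture in [2], and includes the original chain.

**Theorem 1.2 [Cubic lower bound].** *For all $r\ge1$, $\lambda\ge1$ and $\alpha>1$ there is a $c>0$ such that, for all large $n$, the chain started from a straight line satisfies*
$$P\big(p(X_t)\le\alpha\,p_{\min}\text{ for some }t\le cn^3\big)\le e^{-n}.$$

**Remark 1.3.** Theorem 1.1 falls short of the conjectured upper bound in three ways. It needs $r\ge3$, the constants $\alpha$ and $\lambda_0$ are large, and $\kappa$ is not $4$. The range is used only in Proposition 3.1. We do not treat initial holes, and we make no claim about the mixing time. ♠

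**Remark 1.4.** We use several classical ideas: canonical paths [7], the exchange of two distant sites through a sequence of short exchanges [8], simple points from digital topology [11], and the rolling disc behind $\alpha$-shapes [4]. ♠

### 1.4 Outline

Section 2 introduces contours and surgeries. Section 3 states two key propositions and derives the theorems. Section 4 proves the propositions, subject to one geometric lemma. That lemma is proved in Section 5.

## 2 Key tools

Section 2.1 fixes notation, and Section 2.2 shows how to carry out a local change of the boundary by single flips.

### 2.1 Definitions and notation

Throughout, $n$ is large and $h=\lceil\log n\rceil$. The letter $C$ denotes absolute constants that may change from line to line.

**• Contours.** Draw the hexagonal Voronoi cell around each site. The black hexagons of a cluster $\xi$ are bounded by a simple closed path in the honeycomb lattice, the *contour*. Its number of edges is $L(\xi)=2p(\xi)+6$, so $\pi\propto\lambda^{-L/2}$. Up to translation there are at most $6\cdot2^\ell$ contours of length $\ell$.

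Walking along a contour gives the following fact. If a set and its complement are connected, and one of them is finite, then the outer neighbours of the set form a connected set.

**• Closeness.** Encode a contour by the cyclic word of its edge directions. An *edit* replaces a block of at most $h$ letters by another block of at most $h$ letters. Two clusters are *$k$-close* if their words differ by at most $k$ edits.

Their contour lengths, and their widths in any direction, then differ by at most $Ckh$. For fixed $k$, at most $e^{Ckh}$ clusters are $k$-close to a given cluster with at most $n$ sites. Translating a long arc rigidly costs only the edits at its two ends.

**• Flip paths.** A *flip path* is a sequence of clusters, each obtained from the previous one by flipping a simple site. It need not conserve the number of particles.

### 2.2 Surgeries

**Lemma 2.1.** *Suppose that the oriented contours of $\xi$ and $\xi'$ have a common arc, and that each has at most $\ell$ other edges. Then there is a flip path from $\xi$ to $\xi'$ in which every cluster is contained in $\xi$ or in $\xi'$, and has a contour made of the common arc and at most $2\ell$ other edges.*

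*Proof.* Let $\zeta$ be the component of $\xi\cap\xi'$ along the common arc. It is a cluster, and its contour lies in the union of the two given contours. Every cluster between $\zeta$ and $\xi$ has the common arc in its contour. By symmetry it suffices to join $\zeta$ to $\xi$ through such clusters, with $L\le\max\{L(\zeta),L(\xi)\}$. By induction, it is enough to find a site of $\xi\setminus\zeta$ that can be removed from $\xi$, or added to $\zeta$, as a simple site and without increasing $L$.

Let $E$ be a component of $\xi\setminus\zeta$. Its complement is connected. Its outer neighbours are of two kinds, those in $\zeta$ and those outside $\xi$, and both kinds occur. By planarity the kind changes exactly twice along the contour of $E$. We need a site whose neighbours of one kind form a single arc of length at least three. If $|E|=1$, this is immediate.

Otherwise, the contour of $E$ turns by $6\cdot60^\circ$ in total. A simple site of $E$ with $k$ neighbours outside $E$ contributes $(k-2)\cdot 60^\circ$, and every other site contributes at most $0$. Hence either some simple site with $k\ge3$ sees only one kind, or two sites have $k=5$ and each sees one change of kind. Either case provides the site. ∎

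We call the replacement of $\xi$ by $\xi'$ a *surgery* when $\ell=O(h)$. The corresponding flip path stays $O(1)$-close to $\xi$, and along it the number of particles varies by $O(h^2)$.

## 3 Proof of theorems

Section 3.1 states two propositions, neither of which involves $\lambda$. Sections 3.2 and 3.3 prove Theorems 1.1 and 1.2.

### 3.1 Key propositions

The first proposition lets a particle travel any distance and leave no trace.

**Proposition 3.1 [Transport].** *Let $x$ and $y$ be non-adjacent simple sites of $\sigma$, with $x$ black and $y$ white. There is a sequence of allowed moves of range at most $3$ from $\sigma$ to $(\sigma\setminus\{x\})\cup\{y\}$. Along it $L\le L(\sigma)+C$, and every cluster differs from $\sigma$ on a union of at most $C$ lattice segments.*

The second shortens any long contour while erasing only $O(h)$ bits.

**Proposition 3.2 [Descent].** *There is an absolute constant $A$ such that the following holds. If $\sigma\in\Omega_n$ and $L(\sigma)>2A\sqrt n$, then some sequence of exchanges of non-adjacent simple sites leads from $\sigma$ to a cluster $T\sigma$ with $L(T\sigma)\le L(\sigma)-h$. All clusters in the sequence are $C$-close to $\sigma$.*

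### 3.2 Proof of Theorem 1.1

Let $B=\{L>2A\sqrt n\}$. For $\sigma\in B$, the two propositions give a loop-free path $\Gamma_\sigma$ of the chain from $\sigma$ to $T\sigma$, along which $L\le L(\sigma)+Ch$.

Every cluster on $\Gamma_\sigma$ is obtained from $\sigma$ by $C$ edits and by flipping $C$ segments. Hence, with $N=e^{Ch}$, each path has length at most $N$, and each cluster lies on at most $N$ paths.

Let $f$ vanish outside $B$, and let $\mathcal E$ be the Dirichlet form of the chain. By Cauchy–Schwarz,
$$
\|f\|_\pi^2\le2\sum_{\sigma\in B}\pi(\sigma)f(T\sigma)^2+2N\sum_{\sigma\in B}\pi(\sigma)\sum_{(\eta,\eta')\in\Gamma_\sigma}\big(f(\eta)-f(\eta')\big)^2 .
$$
The first term is at most $2N\lambda^{-h/2}\|f\|_\pi^2$. This is at most $\frac12\|f\|_\pi^2$ once $\lambda$ exceeds an absolute constant $\lambda_0$.

For a step of $\Gamma_\sigma$ we have $\pi(\sigma)\le Cr^2n\,\lambda^{Ch}\pi(\eta)P(\eta,\eta')$. So the second term is at most $Cr^2nN^2\lambda^{Ch}\mathcal E(f)$. Therefore $\|f\|_\pi^2\le n^{\kappa'}\mathcal E(f)$ for some $\kappa'=\kappa'(r,\lambda)$.

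The kernel of the chain killed outside $B$ is non-negative and self-adjoint, so its spectral radius is at most $1-n^{-\kappa'}$. Since $\pi(\sigma)\ge(C\lambda)^{-Cn}$, the exit time $\tau$ from $B$ satisfies
$$P_\sigma(\tau>t)\le\pi(\sigma)^{-1/2}(1-n^{-\kappa'})^t\le e^{-n},\qquad t\ge n^{\kappa'+2}.$$

Reversibility gives $P^s(\eta,\zeta)\le\pi(\zeta)/\pi(\eta)$. Hence, for $\eta\notin B$ and all $s$,
$$P_\eta\big(L(X_s)\ge4A\sqrt n\big)\le\sum_{\ell\ge4A\sqrt n}6\cdot2^\ell\lambda^{-\ell/4}\le\tfrac12e^{-\sqrt n},$$
after increasing $\lambda_0$ if necessary. The strong Markov property at $\tau$ gives the theorem with $\alpha=2A$. ∎

### 3.3 Proof of Theorem 1.2

The Carne–Varopoulos bound [1, 12] states that a reversible chain satisfies
$$P^t(\sigma,\eta)\le2\sqrt{\pi(\eta)/\pi(\sigma)}\;e^{-D^2/2t},$$
where $D$ is the least number of steps from $\sigma$ to $\eta$.

The quantity $\min_z\sum_{x\in\sigma}|x-z|$ changes by at most $r$ in one step. It is at least $(n^2-1)/4$ for the line, and at most $C\alpha n^{3/2}$ when $p\le\alpha p_{\min}$. Hence $D\ge n^2/5r$ for every such $\eta$.

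We also have $\pi(\eta)/\pi(\sigma)\le\lambda^{3n}$ and $|\Omega_n|\le C^n$. Summing over $\eta$ and over $t\le cn^3$, with $c$ small, gives the claim. ∎

## 4 Proof of propositions

Section 4.1 proves Proposition 3.1. Section 4.2 derives Proposition 3.2 from Lemma 4.1, whose proof is given in Section 5.

### 4.1 Proof of Proposition 3.1

Call a neighbour of a site *foreign* if it has the other colour. A site is:

- a *port* if it is simple and has at least two foreign neighbours;
- an *apex* if it has three consecutive foreign neighbours;
- *straight* if its neighbours of its own colour are exactly two opposite sites;
- *rough* if it is not straight and has a foreign neighbour.

Adjacent straight sites have parallel axes. Every simple site is a port for at least one of its two colours. Let $\zeta$ be obtained from $\sigma$ by recolouring $x$ and $y$, if necessary, so that both are ports. The terms above will refer to $\zeta$.

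**Step 1: Tracks.** A *track* from a port $z_0$ is a sequence $z_0,\dots,z_k$, with $k\ge0$, of consecutive sites on a lattice line. Rotate so that $z_i=z_0-(i,0)$. There are two kinds of track.

- In an *alternating track*, each $z_i$ with $1\le i\le k$ has exactly two neighbours of its own colour, namely the two it shares with $z_{i-1}$.
- In a *tunnel*, $z_1$ is the only neighbour of $z_0$ of its own colour. Let $a_i$ and $b_i$ be the upper right and lower right neighbours of $z_i$. The sites $z_i,a_i,b_i$ are straight for $1\le i\le k+1$, and both upper neighbours of $a_0$ have the colour of $z_0$.

At *stage* $i$ the sites $z_0,\dots,z_{i-1}$ have been flipped, and in a tunnel so have $a_0,\dots,a_{i-1}$. The site $z_i$ is then simple, and may have either colour. We pass to stage $i+1$, handing the current colour of $z_i$ on to $z_{i+1}$, as follows.

- In an alternating track, exchange $z_i$ and $z_{i+1}$ if $z_i$ has its original colour. Otherwise do nothing.
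- In a tunnel, exchange $z_i$ and $a_i$ if $z_i$ has its original colour. Otherwise exchange $z_{i+1}$ and $a_i$.

These moves are allowed, because both sites are simple when $z_i$ has the colour opposite to its original one.

In an alternating track, each $z_i$ with $i\ge1$ has two arcs of length three when it is flipped, so flipping it does not change $L$. In a tunnel, each move lowers $L$. Thus the colour of $z_0$ can be carried to $z_k$, and a colour carried back, with a bounded increase of $L$.

**Step 2: Links.** Two ports are *linked* if they have tracks, at most one of them a tunnel, whose ends are within distance $3$. We show that the resulting graph on ports is connected.

An apex that is not simple has the neighbourhood required of $z_i$ in an alternating track, and the corresponding $z_{i-1}$ is again an apex. Iterating, we see that every apex is the end of an alternating track.

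Now consider a rough site. If it has a foreign arc of length one, that neighbour is an apex. If it has one of length at least three, it is itself an apex. Otherwise it is a port. So every rough site is within distance $1$ of the end of an alternating track, and adjacent rough sites lead to linked or equal ports.

Let $K$ be a component of the set of non-straight sites. Its rough sites form a connected set. Indeed, a component of sites without foreign neighbours has connected complement, so it can be bypassed along its outer neighbours, which are rough. Hence all ports in $K$ are connected in the graph.

Suppose that $K$ is finite, and let $K^*$ be $K$ with its holes filled in. The outer neighbours of $K^*$ are straight and connected. They lie in one component $F$ of straight sites, whose common axis we take to be horizontal.

Let $z_0$ be the highest of the leftmost sites of $K^*$. Its three left neighbours $z_1,a_1,b_1$ are straight. So $z_1$ has the colour of $z_0$, while $a_1,b_1,a_0,b_0$ are foreign. Since $z_0$ is not straight, its right neighbour is foreign too.

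It follows that $a_0$ is not straight, so $a_0\in K$. The upper left neighbour of $a_0$ lies directly above $z_0$. It is therefore outside $K^*$, and is straight. Consequently both upper neighbours of $a_0$ have the colour of $z_0$, and a tunnel starts at $z_0$.

Take the longest such tunnel. One of $z_{k+2},a_{k+2},b_{k+2}$ is rough, so $z_0$ is linked to a port in a component $K'$ adjacent to $F$. Either $K'$ lies in a hole of $F$ and reaches further left than $K$, or it surrounds $F$. By iterating we reach the component surrounding $F$, and eventually the infinite component. This proves connectivity.

**Step 3: Order of the exchanges.** Let $x=u_0,\dots,u_m=y$ be a shortest path of linked ports. Start from $\sigma$, with $a=0$. Let $b>a$ be the first index for which $u_b$ is currently white. Exchange the pairs
$$(u_{b-1},u_b),\ (u_{b-2},u_{b-1}),\ \dots,\ (u_a,u_{a+1})$$
in this order. The net effect is to move a particle from $u_a$ to $u_b$. Repeat from $b$ until $y$ is reached.

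Before each exchange $(u_j,u_{j+1})$, the cluster differs from $\zeta$ at a bounded number of the $u_i$. Moreover, $u_{j-1}$ has either its own $\zeta$-colour or that of $u_j$. The same holds for $u_{j+2}$ relative to $u_{j+1}$.

By minimality, $u_i$ is at distance more than $3$ from all tracks of $u_j$ when $|i-j|\ge2$. Hence each of the two tracks in a link is disturbed by at most one other flipped port $w$. In $\zeta$, the colour of $w$ is opposite to that of the first site $z_0$ of the track.

**Step 4: Performing an exchange.** We first check that such a $w$ is harmless.

- Suppose that $w$ is adjacent to $z_0$. Their two common neighbours have different colours, since otherwise one of the two ports would have a single foreign neighbour. So each remains simple when the other is flipped.
- In an alternating track with $k\ge1$, none of $z_1,\dots,z_{k+1}$ is a port. Hence $w$ can only be an end of one of the two arcs of length three around some $z_i$, and $z_i$ remains simple.
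- In a tunnel, the sites of the colour of $w$ that matter are the $a_i$, the $b_i$ and the right neighbour of $z_0$. Each is straight or has $z_0$ as a foreign arc of length one. So none is a port.

If $d(u_j,u_{j+1})\le3$, the exchange is a single allowed move. For adjacent ports this follows from the first item when their $\zeta$-colours differ, and is immediate otherwise.

If $d(u_j,u_{j+1})>3$, shorten the two tracks until their distance is exactly $3$, attained at their ends. An alternating track changes only its own sites and depends on sites within distance $1$. A tunnel changes sites within distance $1$ and depends on sites within distance $2$. So the two tracks do not interfere. Carry both colours to the ends, exchange them by one move, and carry them back.

At all times $L\le L(\sigma)+C$, and the altered sites form a bounded number of segments. ∎

### 4.2 Proof of Proposition 3.2

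The key lemma gives two ways to shorten the contour, neither of which conserves mass exactly.

**Lemma 4.1.** *There are absolute constants $A$ and $C_0$ such that the following holds. Let $\xi$ be a cluster with $n/2\le|\xi|\le n$ and $L(\xi)\ge A\sqrt n$. There are two flip paths from $\xi$, each staying $C_0$-close to $\xi$ and ending with $L\le L(\xi)-h$, such that:*

*(a) the first consists of subsets of $\xi$;*

*(b) along the second, the number of particles differs from $|\xi|$ by at most $C_0h^2$.*

Let $J$ be a large constant and put $M=JC_0h^2$. Starting from $\sigma$, follow paths of type (a) until $J$ of them are complete or exactly $M$ particles are missing. In the second case, continue with $J$ paths of type (b).

The result is a flip path that stays $2JC_0$-close to $\sigma$. The number $m$ of missing particles stays in $[0,2M]$, and at the end
$$L\le L(\sigma)+C_0h-Jh.$$

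It remains to store the missing particles. The cluster $\sigma$ meets at least $\sqrt n$ rows in some lattice direction, which we take to be horizontal. By closeness, every cluster on the path meets at least seven rows.

For such a cluster, place an inverted triangle above it, with its lowest site at the upper right neighbour of the rightmost site of the top row. Fill the first $m$ sites of this triangle, row by row and from left to right. Each new site is simple. The resulting *store* inserts at most $C\sqrt m$ letters into the contour word. A store below the bottom row is defined in the same way.

Each flip is at least three rows away from the top row or from the bottom row. Move the store to that side if necessary, one particle at a time. Then perform the flip as an exchange with the last occupied site, or the first free site, of the store. All these exchanges involve non-adjacent simple sites.

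The final cluster has $n$ particles and
$$L\le L(\sigma)+\big(C_0-J+C\sqrt{JC_0}\big)h\le L(\sigma)-h,$$
provided $J$ is large. ∎

## 5 Proof of Lemma 4.1: rolling discs and sweeps

Section 5.1 treats contours with no short-range shortcut. Section 5.2 finds places where such a contour bends, and Section 5.3 shows how to move them. Section 5.4 pairs a source of particles with a sink.

Let $\gamma$ be the contour of $\xi$, and write $|\alpha|$ for the number of edges of an arc $\alpha$. We will choose, in this order:

- a small angle $\phi\le1^\circ$;
- a large constant $K$;
- two radii $R_w\ll R_b$, which are large constant multiples of $h$;
- the constant $A$.

In this section $C$ does not depend on these choices, while constants in $O(\cdot)$ may.

Sections 5.1–5.3 apply to either colour, with $R=R_b$ for black and $R=R_w$ for white. The *medium* is the open side of $\gamma$ with the chosen colour. The *obstacles* are the sites of the other colour.

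### 5.1 Clean media

Let $\nu_1,\nu_2,\nu_3$ be unit normals to the three lattice directions, and put
$$\|z\|=\tfrac2{\sqrt3}\sum_{i=1}^3|\nu_i\cdot z|. \tag{5.1}$$
Up to a bounded error, $\|q-p\|$ is the graph distance between $p$ and $q$ in the honeycomb lattice.

The medium is *clean* if no surgery that recolours only sites of the medium replaces an arc of at most $10KR$ edges by a path that is shorter by at least $h$. A *crosscut* is a simple polygonal path through the medium with both ends on $\gamma$.

**Lemma 5.1.** *Let the medium be clean. Let $c$ be a crosscut of Euclidean length $u\le10R$, and let $\alpha$ be an arc between its ends $p,q$ with $|\alpha|\le10KR$. Then $|\alpha|\le C(u+h)$. If, apart from two end pieces of length at most $2$, $c$ is a segment at distance at least $1$ from $\gamma$, then $|\alpha|\le\|q-p\|+2h$.*

*Proof.* The closed curve $c\cup\alpha$ is small compared with $\gamma$, so it encloses a part of the medium. Recolour those hexagons in this part that are joined to the obstacles through hexagons of this part. Both colours remain connected.

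The new contour replaces $\alpha$ by edges of hexagons that meet $c$. There are at most $C(u+1)$ such edges. Along a segment they follow the boundary of a lattice half-plane, which is a geodesic. Now apply cleanliness. ∎

### 5.2 The rolling disc

**• Feet and pivots.** An *empty disc* is an open disc, centred in the medium, that contains no obstacle. Its *contacts* are the obstacles on its boundary. The radius towards a contact is a *spoke*. A spoke meets $\gamma$ once, on the hexagon of the contact, at a point called the *foot*. The contour penetrates an empty disc to depth less than $1$.

Let $Z$ be the set of centres of empty discs of radius $R$. Take $R$ transcendental, so that no such disc has three contacts or two antipodal ones. Then $\partial Z$ consists of disjoint Jordan curves made of circular arcs. Follow one of them with $Z$ on the right. Let $\psi$ be the direction from the centre to the contact, measured clockwise from a lattice normal and lifted to the real line.

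Along each circular arc $\psi$ decreases continuously. At a corner, which we call a *pivot*, the contact changes and $\psi$ jumps up by less than $180^\circ$. Spokes do not cross, so the foot runs monotonically around $\gamma$. At each pivot it jumps over a *hidden arc*.

A pivot is *tame* if its hidden arc has at most $10KR$ edges. A *stretch* is a portion of $\partial Z$ whose pivots are all tame. Its *arc* is the part of $\gamma$ covered by the foot, hidden arcs included. Put $\delta=1-\cos\phi$. The letter $\theta$ always denotes a multiple of $60^\circ$.

**Lemma 5.2.** *In a clean medium the following hold.*

*(i) At a tame pivot, the hidden arc from $p$ to $q$ has at most $\|q-p\|+2h\le5R$ edges. If $\nu\in\{\pm\nu_i\}$ and $\nu\cdot(q-p)\ge-a$ with $a\ge0$, then the coordinate along $\nu$ never decreases by more than $a+3h$ on this arc.*

*(ii) The jump of $\psi$ at a tame pivot covers no interval $[\theta-\phi,\theta+\phi]$.*

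*(iii) If $\psi$ stays within $70^\circ$ of a fixed direction along a stretch, then the arc between two of its feet $p,q$ has at most $C(|q-p|+h)$ edges.*

*Proof.* (i) Follow both spokes to depth $2$ in the disc and join the two points by a segment. Lemma 5.1 gives the first claim, and (5.1) then gives the second.

(ii) Otherwise the ray in direction $\theta$ from the centre meets the hidden arc, at a point at least $\delta R-2$ higher than both feet in that direction. By (5.1) this contradicts (i).

(iii) Take the fixed direction to be vertical. The vector between consecutive contacts is perpendicular to the bisector of the two spokes. So the contacts advance to the right with bounded slope.

Suppose that two contacts are at horizontal distance $u\le R/C$. Both discs contain, at depth at least $2$, the point at distance $C(u+1)$ below the first contact. This gives a crosscut of length $C(u+1)$ between the two feet.

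By Lemma 5.1, the arc between the feet has at most $C(u+h)$ edges or more than $10KR$. By (i) its length grows in jumps of at most $5R$, so the second alternative never occurs when $K$ is large. For larger $u$, split the stretch into pieces of this kind separated by single pivots. ∎

**• Fingers and bends.** Two spokes of an empty disc of any radius, with contacts $v,v'$, form a crosscut. An arc $\alpha$ that together with this crosscut bounds a bounded part of the medium is a *finger* if
$$|\alpha|\ge K(|v-v'|+R).$$
A *bend* is a stretch along which $\psi$ goes from at most $\theta-\phi$ to at least $\theta+\phi$, for some $\theta$.

To *push* a disc into a long arc $\alpha$, move its centre into the part bounded by $\alpha$, keeping $v$ and $v'$ on the circle, until a third contact appears. The two old feet only move along their own hexagons, and the new foot splits $\alpha$ in two.

**Lemma 5.3.** *In a clean medium, every finger contains the arc of a bend, up to boundedly many edges. In a clean black medium there is a bend whose arc has at most $8K\sqrt n$ edges.*

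*Proof.* Among the fingers inside the given one, choose an $\alpha$ that runs along the fewest successive obstacle hexagons. Push its disc.

Suppose that the final radius is less than $R$. If $|\alpha|\le10KR$, then Lemma 5.1 gives $|\alpha|\le CR$, which is impossible for a finger when $K$ is large. Otherwise the longer of the two halves of $\alpha$ is a smaller finger.

So the final radius exceeds $R$, and each of the three spokes crosses $\partial Z$ once. Consider the portion of $\partial Z$ between the two outer spokes. Each of its pivots hides an arc inside one half of $\alpha$. That arc is not a finger, so the pivot is tame.

This portion and the two outer spokes bound a Jordan domain. By the turning theorem, the total change of $\psi$ along it equals the angle between the spokes, which is positive. If there were no bend, $\psi$ would never increase by $60^\circ+2\phi$. It would then stay within $70^\circ$ of its initial value, and Lemma 5.2(iii) would contradict the definition of a finger.

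In the black medium, all empty discs have radius at most $\sqrt n$. Take one with two contacts. One of the two arcs between its feet has at least $L(\xi)/2$ edges. Push repeatedly, always keeping the longer half, until the length lies between $3K\sqrt n$ and $7K\sqrt n$. This arc is a finger. ∎

### 5.3 Sweeps

We use two kinds of stretch, each with its own coordinate frame and its own error scale $\rho$.

- A *minimal bend* has $|\psi-\theta|<\phi$ between its first and last pivots. By Lemma 5.2(ii), $|\psi-\theta|<60^\circ+\phi$ throughout. Take the direction $\theta$ as vertical, and put $\rho=Ch$.
- A *slope* is a stretch with $\theta-60^\circ-\phi\le\psi\le\theta+\phi$. Take the direction $\theta-30^\circ$ as vertical, and put $\rho=C\phi R$.

Let $\bar\alpha$ be the arc of the stretch. In both cases the vector between consecutive contacts is inclined by at most $30^\circ+\phi$. Apply Lemma 5.2(i) to the two normals at $\pm30^\circ$ to the horizontal for a bend, and at $\pm60^\circ$ for a slope. Together with Lemma 5.2(iii), this gives, for $p$ before $q$ on $\bar\alpha$,
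$$|q_2-p_2|\le2(q_1-p_1)+\rho,\qquad|\bar\alpha[p,q]|\le C(|q_1-p_1|+\rho). \tag{5.2}$$
For a bend we have in addition:

> (∗) The two coordinates at $\pm30^\circ$ to the horizontal never decrease by more than $Ch$ along $\bar\alpha$.

Let $\ell$ be the crosscut formed by the first spoke, the stretch and the last spoke. With $\bar\alpha$ it bounds a part $S$ of the medium. A sub-arc $\alpha\subset\bar\alpha$ is *$H$-inner* if, over its horizontal range, $\ell$ is a graph at distance at least $H$ from $\gamma$.

Let $t\in[10\rho,11\rho]$ be the length of a vertical lattice vector, and write $\alpha_s$ for $\alpha$ lowered by $s$. A vertical line going up from $\ell$ leaves $S$ through $\bar\alpha$. By (5.2), the copies $\alpha_s$ with $s\in\{t,2t,\dots\}$ and $s\le H/2$ therefore lie in $S$ and are pairwise disjoint.

**• Caps.** Let $Ch\le G\le\delta R/25$. In the frame of a bend, a *rise* is a sub-arc of horizontal extent $O(h)$ that ends at least $3G$ above its start. A *fall* is defined symmetrically. A *cap* is a $2G$-inner arc that begins with a rise and ends with a later fall. A cap is *strong* if it begins with three consecutive rises and ends with three consecutive falls.

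Every minimal bend contains a strong cap. Indeed, $\bar\alpha$ starts at least $\delta R-1$ below the top of the first disc, and passes over that top. Take three rises between its first passages at heights $\delta R/4$ and $3\delta R/4$ above its start. By (5.2) they lie to the left of the first centre, and at horizontal distance at least $\delta R/10$ from the first foot. The other end is symmetric.

A *sweep* of an arc $\alpha$ is a sequence of surgeries, starting from $\xi$, with the following properties:

- only $\alpha$ is altered, and all new edges lie in the medium;
- all clusters are $O(1)$-close to $\xi$;
- the number of recoloured sites never drops more than $O(h^2)$ below an earlier value.

**Lemma 5.4.** *(a) A cap $\alpha$ has a sweep with $L\le L(\xi)+Ch$ throughout and $L\le L(\xi)-G$ at the end. It recolours at most $CG|\alpha|+O(h^2)$ sites.*

*(b) An $R/2$-inner arc of a slope, of horizontal extent $w$, has a sweep with $L\le L(\xi)+CR$ throughout. It recolours at least $hw-O(h^2)$ sites.*

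*Proof.* We join the copies $\alpha_s$ by two kinds of connector.

*Vertical connectors.* Take a honeycomb path along the vertical line with abscissa $x$, and a minimal sub-path of it joining $\alpha_{s+t}$ to $\alpha_s$. It lies in $S$. By (5.2), switching between the two copies along it adds at most $C\rho$ edges.

*End connectors.* Let the initial rise of a cap start at height $y$, and let $t\le s\le G$. Follow a horizontal zigzag path at height $y+G$, from left to right, across the horizontal range of the rise. By (5.2), it meets $\bar\alpha$ and $\alpha_s$ only on the rise and on its translate, and it meets $\bar\alpha$ first.

Stop at the first meeting with $\alpha_s$, and keep the piece after the last preceding meeting with $\bar\alpha$. This piece joins a point $q$ of the rise to the translate of a later point $q'$, which is higher by $s$ up to a bounded error. It stays within $s+2\rho$ of $\alpha$, so it avoids $\ell$ and lies in $S$.

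The connector has at most $2(q_1'-q_1)+C$ edges. By (5.1), the arc from $q$ to $q'$ has at least $2(q'_1-q_1)+s-C$ edges. So the connector saves at least $s-C$. The fall is treated symmetrically.

(a) Let $\Gamma(s)$ be the contour that follows $\alpha_s$ between two end connectors, with $\Gamma(0)=\gamma$. Let $\Gamma(s,x)$ follow $\alpha_{s+t}$ up to the vertical connector at $x$, and $\alpha_s$ after it. Here $x$ is kept at distance at least $R$ from the rise and the fall. The pieces meet only at their ends, so these contours are simple.

Pass from $\Gamma(s)$ to $\Gamma(s+t)$ through the contours $\Gamma(s,x)$, increasing $x$ in unit steps, or directly if there is no such $x$. By (5.2) each step is a surgery. Continue while $s+t\le G$.

The bounds on $L$ follow from the estimates for the connectors. Each contour is made of a bounded number of translated arcs of $\gamma$ and short connectors, with $O(h)$ edges deleted or repeated. So it is $O(1)$-close to $\gamma$.

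Let $w$ be the horizontal extent of $\alpha$ and $x_0$ its left end. By Green's formula, the area between $\gamma$ and $\Gamma(s,x)$ is $sw+t(x-x_0)+O(h^2)$. This gives the claims about recoloured sites.

(b) For small $\phi$ we have $t\le R/4$. Follow $\alpha_t$ between two vertical connectors, one fixed near the left end and the other moving to the right. The same estimates apply. ∎

### 5.4 Conclusion

By Lemma 2.1, surgeries can be carried out as flip paths. Put $G_b=\delta R_b/25$ and $G_w=\delta R_w/25$.

**• Part (a).** If the black medium is not clean, one surgery suffices. Otherwise Lemma 5.3 gives a strong black cap with at most $8K\sqrt n$ edges, and we sweep it. In both cases all clusters are subsets of $\xi$.

**• Part (b).** If either medium is not clean, one surgery again suffices. So assume that both are clean, and fix the strong black cap from part (a).

We will find a black sweep and a white sweep on arcs that share at most an endpoint. Their new edges lie in different media, so they can be run together. At each step, advance the one that has recoloured fewer sites, and stop when either ends. The number of particles then stays within $O(h^2)$ of $|\xi|$. There are two cases.

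**Case 1: the white medium has a bend.** Then there is a strong white cap. We extract a black cap and a white cap with no common edge, both with $G=G_w$.

Orient $\gamma$ with black on the right, and measure the height of each cap towards the white side. The black cap begins with rises $A_1,A_2,A_3$ and ends with falls $B_1,B_2,B_3$. The white cap begins with falls $A'_1,A'_2,A'_3$ and ends with rises $B'_1,B'_2,B'_3$.

If the caps from $A_3$ to $B_1$ and from $A'_3$ to $B'_1$ are disjoint, we use them. Otherwise take a common point. Whichever of $A_2,A'_2$ starts closer to this point lies in both strong caps. Likewise one of $B_2,B'_2$ lies in both.

Let the black cap have horizontal direction $0^\circ$, and let the white cap have direction $\omega$, measured counterclockwise. We apply (∗) to both.

- If $\omega\in\{60^\circ,120^\circ\}$, then the black height is almost non-decreasing on the white cap, and the white height is almost non-increasing on the black cap. So neither $B_2$ nor $B'_2$ lies in both.
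- If $\omega\in\{-60^\circ,-120^\circ\}$, the same argument excludes $A_2$ and $A_2'$.
- If $\omega=180^\circ$, every common arc has diameter at most $Ch$, which is too small.

Hence $\omega=0^\circ$, and the two heights agree. Suppose that $A'_2$ starts closer to the common point; the other case is symmetric. It is a fall that lies in the black cap after the rise $A_1$. Use the black cap from $A_1$ to $A'_2$, and the white cap from $A'_3$ to $B'_1$.

When the joint sweep stops, one of the two sweeps has saved $G_w$ and the other has cost at most $Ch$. The net saving is at least $h$ when $R_w/h$ is large.

**Case 2: the white medium has no bend.** By Lemma 5.3 it has no finger. So every pivot on the boundary of the unbounded component of $Z$ is tame.

In one circuit of this boundary, $\psi$ changes by $-360^\circ$. Once $\psi$ has reached $\theta-\phi$, it stays below $\theta+\phi$. Cutting at the first passages through the levels $\theta-\phi$ therefore splits the circuit into at most seven slopes.

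One of these has an arc with at least $A\sqrt n/7$ edges. For large $A$, (5.2) shows that it contains an $R_w/2$-inner arc that avoids the black cap and has horizontal extent at least $A\sqrt n/C$.

Sweep this arc together with the black cap, the latter with $G=G_b$. The black sweep recolours at most $CKG_b\sqrt n$ sites. For large $A$ the white sweep can recolour more than twice as many, so the black sweep ends first. The net saving is at least $G_b-CR_w$, which exceeds $h$ when $R_b/R_w$ is large. ∎
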